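# Contextual metrics for the simply typed λ-calculus exist and are never unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Lago, Hoshino and Pistone proved that the simply typed λ-calculus over the reals has no greatest differential prelogical relation when it has no primitive functions. We prove that, for every set of primitives, there are exactly $\beth_{\omega+1}$ maximal such relations. There are equally many solutions of the circular equation that a contextual metric should satisfy. One solution has precisely the self-distances derivable in the quantitative equational theory. We also show that the greatest element is always lost at type order 2 or 3, and that both values occur. Finally, we show that the distances of the full model are within an optimal factor 2 of a symmetric partial metric.

## 1. Previous results

Differential logical relations [1] measure the distance between functional programs by a function from input errors to output errors. Following Honsell and Sannella [6], Dal Lago, Hoshino and Pistone [3] axiomatised such distances as *differential prelogical relations* (DPRs). Their calculus has a set $\mathbb F$ of primitive real functions as a parameter. To my knowledge the best known results are the following, from [3], which extends [2].

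* There is a least DPR $\theta$, presented by a quantitative equational theory (§5.4).
* The logical relation $\delta$ on definable elements is maximal. **If $\mathbb F=\varnothing$**, it is not greatest, as witnessed at a type of order 3 (§5.5). The proof evaluates a distance at $x\mapsto 2x$ and needs this function to be undefinable.
* The logical relation $\rho$ on the full set-theoretic model satisfies self-indistancy, left strong transitivity and weak symmetry. It is neither symmetric nor a partial metric (§4).

The authors trace the absence of a greatest DPR to the gap between derivatives and self-distances (§5.6). They observe that defining a contextual metric is circular, because distances between terms and distances between contexts presuppose each other (§5.7). They ask for a class of metrics with computationally meaningful least and greatest elements.

We treat this circularity as a fixed-point equation and count its solutions, with no hypothesis on $\mathbb F$.

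## 2. Definitions and new results

Types are generated from the type $o$ of reals by $\times$ and $\to$. Terms are the simply typed terms with pairs, a numeral for every real, and a constructor $\alpha(t_1,\dots,t_k)$ for every $\alpha:\mathbb R^k\to\mathbb R$ in $\mathbb F$. Let $|A|$ be the full set-theoretic interpretation of $A$, let $[\![t]\!]$ be that of $t$, and let $D_A\subseteq|A|$ be the set of denotations of closed terms. The order of a type is given by
$$\operatorname{ord}o=0,\quad \operatorname{ord}(A\times B)=\max(\operatorname{ord}A,\operatorname{ord}B),\quad \operatorname{ord}(A\to B)=\max(\operatorname{ord}A+1,\operatorname{ord}B).$$

Distances take values in $Q_o=[0,\infty]$, $Q_{A\times B}=Q_A\times Q_B$ and
$$Q_{A\to B}=\{d:C_A\times Q_A\to Q_B\mid d\text{ is monotone in its second argument}\}.$$
Order, infima and addition are pointwise. We use the numerical order, which reverses the quantale order of [3].

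The *full convention*, used in [3], is $C_A=|A|$. We also allow the *definable convention* $C_A=D_A$, under which the counterexample of [3] cannot be formed. Unless stated otherwise, everything below holds under both conventions.

The *derivative* $\partial t(\gamma,\xi)\in Q_A$ of $\Gamma\vdash t:A$, at $\gamma\in C_\Gamma$ and $\xi\in Q_\Gamma$, commutes with pairs and projections. Its other clauses are
$$\partial x_i=\xi_i,\qquad \partial\underline r=0,\qquad \partial(ts)=(\partial t)([\![s]\!]\gamma,\partial s),\qquad \partial\alpha(\vec t\,)=\alpha^\bullet([\![\vec t\,]\!]\gamma,\partial\vec t\,),$$
$$\partial(\lambda x.t)(\gamma,\xi)(u,b)=\partial t((\gamma,u),(\xi,b)),$$
where $\alpha^\bullet(\vec x,\vec a)=\sup\{|\alpha\vec x-\alpha\vec y|:|x_i-y_i|\le a_i\text{ for all }i\}$.

By structural induction, $\partial t$ is monotone in $\xi$, and $\partial(t[s/x])$ is $\partial t$ evaluated with $([\![s]\!]\gamma,\partial s)$ at $x$. Hence derivatives are $\beta\eta$-invariant. A closed normal term of type $o$ consists of numerals and primitives, so
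$$\partial t=0\quad\text{for every closed }t:o.\tag{1}$$

**Definition** ([3]). A *DPR* is a family $R_A\subseteq D_A\times Q_A\times D_A$ such that:

* **(R1)** each set $\{a:(x,a,y)\in R\}$ is closed upwards and under all infima, including the empty one;
* **(R2)** $(x,a,y)\in R$ implies $(x,a,x)\in R$;
* **(R3)** $(x,a,y),(y,b,z)\in R$ imply $(x,a+b,z)\in R$;
* **(R4)** $(x,a,y)\in R_o$ if and only if $|x-y|\le a$;
* **(R5)** $(\gamma,\xi,\varepsilon)\in R_\Gamma$ implies $([\![t]\!]\gamma,\partial t(\gamma,\xi),[\![t]\!]\varepsilon)\in R_A$ for every $\Gamma\vdash t:A$.

By (R5), DPRs are closed under application, pairing and projection. They are ordered by inclusion, and $\theta$ is their intersection. Two DPRs are *incompatible* if no DPR contains both. The *self-distance* $\sigma_x=\sigma^R_x$ is the least $a$ with $(x,a,x)\in R$.

The next definition formalises the circularity described in [3, §5.7], in the spirit of biorthogonality [9].

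**Definition.** A DPR $R$ is *contextual* if, for every type $A$, all $x,y\in D_A$ and all $a\in Q_A$,
$$(x,a,y)\in R_A\iff |Jx-Ky|\le e(x,a)\ \text{ for all }(J,e,K)\in R_{A\to o}.$$

We call the triples $(J,e,K)$ *tests*. The implication from left to right holds in every DPR.

Recall that $\beth_0=\aleph_0$, $\beth_{n+1}=2^{\beth_n}$, $\beth_\omega=\sup_n\beth_n$ and $\beth_{\omega+1}=2^{\beth_\omega}$.

**Theorem A.** *Let $\mathbb F$ be arbitrary.*

1. *Every contextual DPR is maximal. There are exactly $\beth_{\omega+1}$ contextual DPRs and exactly $\beth_{\omega+1}$ maximal DPRs. In particular, there is no greatest DPR.*
2. *There is a contextual DPR $\kappa$ with $\sigma^\kappa=\sigma^\theta$. If $\mathbb F=\varnothing$, then under the full convention $\sigma^\kappa_{[\![t]\!]}=\partial t$ for every closed term $t$.*
3. *The relation $\kappa$, and $\beth_{\omega+1}$ other contextual DPRs $R$, satisfy:*
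   * *(full abstraction) $(x,\sigma_x,y)\in R_A$ if and only if $Kx=Ky$ for all $K\in D_{A\to o}$;*
   * *(left strong transitivity) $(x,a+\sigma_y,y),(y,b,z)\in R$ imply $(x,a+b,z)\in R$;*
   * *(weak symmetry) $(x,a+\sigma_w,y),(x,b,z)\in R$ and $a+b\ge\sigma_y$ imply $(y,a+b,z)\in R$.*
4. *There are $\beth_{\omega+1}$ pairwise incompatible DPRs $R$ with $\sigma^R=\sigma^\theta$.*

DPRs are closed under nonempty intersections. So those below a contextual DPR form a complete lattice, with the equational theory at the bottom and a contextual metric at the top. In this sense the question of [3] has a positive answer, in $\beth_{\omega+1}$ incompatible ways. Parts 2 and 4 show that making derivatives equal to self-distances does not restore a greatest element.

Let $n(\mathbb F)$ be the least $n$ such that the restrictions of the DPRs to types of order at most $n$ have no greatest element.

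**Theorem B.** *For every $\mathbb F$ we have $n(\mathbb F)\in\{2,3\}$. Moreover:*

1. *If every primitive is affine, in particular if $\mathbb F=\varnothing$, then $n(\mathbb F)=2$.*
2. *If $\mathbb F$ is closed under composition and contains the projections and $\iota(z,u,v)=u+z^2(v-u)$, then $n(\mathbb F)=3$.*

Part 2 covers the polynomials, the smooth functions, the continuous functions and the set of all functions.

The last theorem uses the full convention. Let $\hat\rho(x,y)$ be the least $a$ with $(x,a,y)\in\rho$; the relation $\rho$ is recalled in §7.

**Theorem C.** *For every type $A$ there is a symmetric $P:|A|^2\to Q_A$ such that $P(x,x)\le P(x,y)$, with equality only if $x=y$, and*
$$P(x,z)+P(y,y)\le P(x,y)+P(y,z),\qquad \hat\rho\le P\le2\hat\rho.$$
*In particular $\hat\rho(y,x)\le 2\hat\rho(x,y)$. The constant 2 is optimal already at $o\to o$.*

## 3. A logical relation with two parameters

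A *formal ball* of type $A$ is a pair $p=(x,a)\in D_A\times Q_A$, with centre $x$ and radius $a$. We write $(x,a)\le(x',a')$ if $x=x'$ and $a\le a'$.

A *gauge* is a type-indexed family $V$ of sets of formal balls such that:

* each set $\{a:(x,a)\in V\}$ is closed upwards and under all infima;
* $(\gamma,\xi)\in V_\Gamma$ implies $([\![t]\!]\gamma,\partial t(\gamma,\xi))\in V_A$ for every $\Gamma\vdash t:A$.

The family $\top$ of all formal balls is a gauge, and intersections of gauges are gauges. For a DPR $R$, the family $\operatorname{dom}R=\{(x,a):(x,a,x)\in R\}$ is a gauge. Every gauge contains all formal balls of type $o$. It also contains all formal balls of type $A\to o$ centred at the zero function $\mathbf 0$, because $\partial(\lambda z.\underline0)=0$.

Let $\Omega$ be a singleton or the interval $(0,1)$. "Almost all $\omega$" means all $\omega$ in the first case, and all but countably many in the second. A *model* is a family $M_A\subseteq|A|^\Omega$ closed under the pointwise action of terms. Identifying elements with constant families, we have $D_A\subseteq M_A$.

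For a gauge $V$ and a model $M$, define $S=S(V,M)$, with $S_A\subseteq D_A\times Q_A\times M_A$, as follows.

* $(x,a,y)\in S_o$ if and only if $|x-y_\omega|\le a$ for almost all $\omega$.
* $S_{A\times B}$ is defined componentwise.
* $(f,d,g)\in S_{A\to B}$ if and only if $(f,d)\in V$ and, for all $(u,b,v)\in S_A$,
$$(fu,d(u,b),gv)\in S_B\quad\text{and}\quad(fu,d(u,b),fv)\in S_B.\tag{2}$$

**Lemma 1.** *$S$ satisfies (R1), (R2) and (R5), and it satisfies (R3) for definable middle points. Moreover $\operatorname{dom}S\subseteq V$. Consequently, the restriction of $S$ to definable elements is a DPR, and $\operatorname{dom}S$ is a gauge.*

*Proof.* We prove everything except (R5) by induction on types.

At type $o$, a nonempty set of radii has a countable subset with the same infimum. A countable union of exceptional sets is exceptional, so (R1) holds. The other claims at $o$ are immediate. Products are treated componentwise, using that $V$ is closed under pairing.

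At an arrow type, (R1) follows from the corresponding properties of $V$ and $S_B$. Property (R2) and the inclusion $\operatorname{dom}S\subseteq V$ are built into the definition. For (R3), let $(f,d,g),(g,e,h)\in S$. Then $(f,d+e)\in V$. If $(u,b,v)\in S_A$, then also $(u,b,u)\in S_A$, so
$$(fu,d(u,b),gu)\in S_B,\qquad(gu,e(u,b),hv)\in S_B.$$
Induction gives the first clause of (2) for $(f,d+e,h)$. Upward closure gives the second.

We prove (R5) by induction on terms. Variables, numerals, applications, pairs and projections are immediate. For a primitive, apply the definition of $\alpha^\bullet$ outside the union of finitely many exceptional sets. For $\lambda x.t$, the gauge condition holds because $(\gamma,\xi)\in V_\Gamma$. The two clauses of (2) follow from the hypothesis for $t$, applied to $(\gamma,\xi,\varepsilon)$ and to $(\gamma,\xi,\gamma)$, each extended by $(u,b,v)$. ∎

Write $R^V=S(V,D)$, with $\Omega$ a singleton. The relation $\delta$ of [3] is $R^\top$.

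Put $\operatorname{Ball}_S(x,a)=\{y:(x,a,y)\in S\}$. This set grows with $a$. It contains $x$ if $(x,a)\in\operatorname{dom}S$, and is empty otherwise.

For a set $Z$ of formal balls of type $A$, define $e_Z\in Q_{A\to o}$ by
$$e_Z(q)=\begin{cases}0&\text{if }q\le p\text{ for some }p\in Z,\\ \infty&\text{otherwise.}\end{cases}$$
For $f\in D_{A\to o}$, write $[f;Z]$ for the formal ball $(f,e_Z)$. If $[f;Z]\in V$, then (2) gives, for $g\in M_{A\to o}$,
$$g\in\operatorname{Ball}_S[f;Z]\iff gv=fv=fu\ \text{ for all }(u,b)\in Z,\ v\in\operatorname{Ball}_S(u,b).\tag{3}$$
The condition $[f;Z]\in V$ is automatic when $V=\top$ or $f=\mathbf 0$.

## 4. Every gauge gives a contextual metric

Fix a gauge $V$ and let $R=R^V$. A *probe* $\pi$ of type $A$ is a finite sequence of steps leading from $A$ to $o$. Each step is a projection or an application to a triple $(u,b,v)\in R$.

Let $\pi^\ell x$ be the real obtained from $x$ by performing the steps with the arguments $u$. Define $\pi^ry$ likewise using the arguments $v$, and define $\pi a$, for $a\in Q_A$, using the arguments $(u,b)$.

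**Lemma 2.** *$(x,a,y)\in R$ if and only if $(x,a)\in\operatorname{dom}R$ and $|\pi^\ell x-\pi^ry|\le\pi a$ for every probe $\pi$.*

*Proof.* Necessity is clear. We prove sufficiency by induction on the type; the ground and product cases are immediate.

At an arrow type, $(x,a,x)\in R$ supplies the gauge condition and the second clause of (2). In particular $(xu,a(u,b))\in\operatorname{dom}R$ for every $(u,b,v)\in R$. Applying the induction hypothesis to the probes that start with this triple gives $(xu,a(u,b),yv)\in R$. ∎

**Proposition 3.** *$R^V$ is contextual and satisfies the three laws of Theorem A(3). Every contextual DPR is maximal.*

*Proof. Contextuality.* Suppose $(x,a,y)$ passes all tests of $R$. If $(x,a)\notin\operatorname{dom}R$, its ball is empty. By (3), $(\mathbf 0,e_{\{(x,a)\}},\lambda z.1)$ is then a test, and it gives $1\le0$. Hence $(x,a)\in\operatorname{dom}R$.

Each probe $\pi$ gives a test $(\pi^\ell,(z,c)\mapsto\pi c,\pi^r)$. To see this, apply (R5) to the term that abstracts $z$ and performs the steps of $\pi$ on it, with fresh free variables as arguments. Lemma 2 now gives $(x,a,y)\in R$.

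*Maximality.* If a DPR $R'$ contains a contextual DPR $G$, then every triple of $R'$ passes the tests of $R'$, hence those of $G$. So $R'=G$.

*Full abstraction.* Let $(x,\sigma_x,y)\in R$, $x=[\![t]\!]$ and $K=[\![k]\!]$. By (R5), $\sigma_x\le\partial t$. Using (1),
$$|Kx-Ky|\le(\partial k)(x,\sigma_x)\le\partial(kt)=0.$$
Conversely, if $Kx=Ky$ for all definable $K$, then $(x,\sigma_x,y)$ passes the same tests as $(x,\sigma_x,x)$. It therefore belongs to $R$.

*The remaining laws.* Given a probe $\pi$, form $\pi_0$ by replacing each $(u,b,v)$ with $(u,\sigma_u,u)$. Since $\sigma_u\le b$, monotonicity gives $\pi_0a\le\pi a$. Bounding $\sigma_w$ and each $\sigma_u$ by derivatives of defining terms bounds $\pi_0\sigma_w$ by the derivative of a closed term of type $o$. So $\pi_0\sigma_w=0$ by (1). Applying $\pi_0$ therefore shows
$$(x,a+\sigma_w,y)\in R\implies|\pi^\ell x-\pi^\ell y|\le\pi a.\tag{4}$$

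Under the hypotheses of left strong transitivity, $b\ge\sigma_y$, so $(x,a+b)\in\operatorname{dom}R$. By (4),
$$|\pi^\ell x-\pi^rz|\le|\pi^\ell x-\pi^\ell y|+|\pi^\ell y-\pi^rz|\le\pi(a+b).$$
Under the hypotheses of weak symmetry, $(y,a+b)\in\operatorname{dom}R$, and
$$|\pi^\ell y-\pi^rz|\le|\pi^\ell y-\pi^\ell x|+|\pi^\ell x-\pi^rz|\le\pi(a+b).$$
In both cases Lemma 2 concludes the proof. ∎

**Proof of Theorem A(2).** Put $\kappa=R^{\operatorname{dom}\theta}$, which is contextual by Proposition 3. Lemma 1 gives $\operatorname{dom}\kappa\subseteq\operatorname{dom}\theta$, and $\theta\subseteq\kappa$ gives the reverse inclusion. Hence $\sigma^\kappa=\sigma^\theta$.

Now let $\mathbb F=\varnothing$ and use the full convention. We claim that $[\![t]\!]=[\![s]\!]$ implies $\partial t=\partial s$ for closed terms. The argument is Friedman's partial-surjection method [4].

Put $L_A=|A|\times Q_A$, with application $(f,d)\cdot(u,b)=(fu,d(u,b))$. An element of $L_{A\to B}$ is determined by its action on $L_A$. Choose a surjection $h:\mathbb R\to L_o$ with $h(r)=(r,0)$ for the finitely many numerals in $t$ and $s$. Extend its graph to a relation $H_A\subseteq|A|\times L_A$, componentwise at products and by
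$$f\,H\,p\iff (fx)\,H\,(p\cdot q)\text{ whenever }x\,H\,q$$
at arrows.

By induction, each $H_A$ is a surjective partial function. At an arrow type, if $fHp$ and $fHp'$, then $p\cdot q=p'\cdot q$ for all $q$, so $p=p'$. Given $p$, a preimage $f$ is obtained by letting $fx$ be a preimage of $p\cdot H(x)$ when $H(x)$ is defined, and arbitrary otherwise.

The usual induction on terms gives $[\![t]\!]\,H\,([\![t]\!],\partial t)$, and likewise for $s$. Since $H$ is a partial function, the claim follows.

By the claim, monotonicity and the substitution rule, $V_0=\{([\![t]\!],a):a\ge\partial t\}$ is a gauge. Finally,
$$V_0\subseteq\operatorname{dom}\theta\subseteq\operatorname{dom}R^{V_0}\subseteq V_0,$$
so $\sigma^\theta_{[\![t]\!]}=\partial t$. ∎

## 5. Counting contextual metrics

**Proposition 4.** *As $V$ ranges over gauges, $\operatorname{dom}R^V$ takes at least $\beth_{\omega+1}$ values.*

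The proof reads formal balls as statements about a model. Although their centres are definable, these statements can detect undefinable elements of the model.

*Proof.* Let $\Omega$ be a singleton. For a model $M$, write $\operatorname{Ball}_M$ for balls in $S(\top,M)$. Write $M\models p$ if $p\in\operatorname{dom}S(\top,M)$.

**Step 1: connectives.** Put $(x,a)\wedge(y,b)=((x,y),(a,b))$. Then $M\models p\wedge q$ if and only if $M\models p$ and $M\models q$. For a set $Z$ of formal balls of one type, put
$$\neg Z=[\mathrm{snd};\{p\wedge(0,1):p\in Z\}],\qquad\neg p=\neg\{p\}.$$
The function $\mathrm{snd}$ vanishes on $\operatorname{Ball}(p)\times[-1,1]$ exactly when $\operatorname{Ball}(p)$ is empty. By (3), $M\models\neg Z$ if and only if $M$ satisfies no member of $Z$. In the same way, for every gauge $V$,
$$p\notin V\text{ and }\neg p\in V\implies\neg p\in\operatorname{dom}R^V.\tag{5}$$

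**Step 2: codes.** Let $T_0=o$ and $T_{n+1}=T_n\to o$. The set $|T_n|$ has cardinality $\beth_{n+1}$. Call $M$ *$n$-full* if $M_{T_k}=|T_k|$ for all $k\le n$.

We construct sets $U_n\subseteq|T_n|$ of cardinality $\beth_{n+1}$, and formal balls $p_n(u)$ of type $T_n$ for $u\in U_n$, such that
$$\operatorname{Ball}_M(p_n(u))\cap U_n=\{u\}\quad\text{whenever $M$ is $n$-full.}\tag{6}$$
Start with $U_0=\mathbb R$ and $p_0(u)=(u,0)$. Given level $n$, define, for $X\subseteq U_n$ and $y\in|T_{n+1}|$,
$$\beta_n(X)=[\mathbf 0;\{p_n(u):u\in U_n\setminus X\}],$$
$$\operatorname{supp}_My=\{u\in U_n:yv\ne0\text{ for some }v\in\operatorname{Ball}_M(p_n(u))\}.$$
By (3), for every model $M$ and every $y\in M_{T_{n+1}}$,
$$y\in\operatorname{Ball}_M(\beta_n(X))\iff\operatorname{supp}_My\subseteq X.\tag{7}$$
Let $\chi_X\in|T_{n+1}|$ be the characteristic function of $X$. If $M$ is $n$-full, then $\operatorname{supp}_M\chi_X=X$ by (6).

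Choose a family $\mathcal A$ of $\beth_{n+2}$ subsets of $U_n$, none containing another. For example, transport the graphs of the functions $U_n\to\{0,1\}$ along a bijection $U_n\times\{0,1\}\cong U_n$. Put $U_{n+1}=\{\chi_X:X\in\mathcal A\}$ and $p_{n+1}(\chi_X)=\beta_n(X)$. Then (7) gives (6) at level $n+1$.

**Step 3: detecting supports.** Let $\mathrm{ev}:T_{n+2}\times T_{n+1}\to o$ be evaluation. For $X\subseteq U_n$ put
$$\varphi_n(X)=[\mathbf 0;\{\beta_n(U_n\setminus\{u\}):u\in X\}],\qquad q_n(X)=[\mathrm{ev};\{\varphi_n(X)\wedge\beta_n(X)\}].$$
Define $G_n(M)=\{X\subseteq U_n:M\not\models q_n(X)\}$.

By (3), $X\in G_n(M)$ if and only if $\Phi y\ne0$ for some $\Phi\in\operatorname{Ball}_M(\varphi_n(X))$ and $y\in\operatorname{Ball}_M(\beta_n(X))$. For such a pair, $\operatorname{supp}_My\subseteq X$. Also, for each $u\in X$, the function $\Phi$ vanishes on $\operatorname{Ball}_M(\beta_n(U_n\setminus\{u\}))$. So $y$ lies outside this ball, and $u\in\operatorname{supp}_My$ by (7). Hence $X=\operatorname{supp}_My$, and
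$$\operatorname{card}G_n(M)\le\operatorname{card}M_{T_{n+1}}.\tag{8}$$

Let $\Phi_X\in|T_{n+2}|$ be the characteristic function of $\{\chi_X\}$. If $M$ is $n$-full and contains $\chi_X$ and $\Phi_X$, then (3) and (7) show that $(\Phi_X,\chi_X)$ is a pair as above. In that case $X\in G_n(M)$.

For even $n\ge2$, let $M(n,X)$ be the model generated by $|T_0|,\dots,|T_n|$, $\chi_X$ and $\Phi_X$. Whatever $\mathbb F$ is, there are at most $\beth_2$ terms. So this model has at most $\beth_{n+1}$ elements. We obtain
$$X\in G_n(M(n,X)),\qquad\operatorname{card}G_n(M(n,X))\le\beth_{n+1}.$$
These small sets cover the power set of $U_n$, which has cardinality $\beth_{n+2}$. Therefore
$$X\mapsto G_n(M(n,X))\quad\text{takes $\beth_{n+2}$ values.}\tag{9}$$

**Step 4: detecting the level.** Put $s_n=\neg\{q_n(X):X\subseteq U_n\}$. Then $M\models s_n$ if and only if $G_n(M)$ is the whole power set of $U_n$.

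Let $m\ge2$ and $n\ge0$ be even. If $m>n$, then $M(m,X)$ is $(n+2)$-full, so it satisfies $s_n$ by Step 3. If $m\le n$, it does not, by (8). Thus, for even $m,n\ge2$, the formal ball $r_n=s_{n-2}\wedge\neg s_n$ satisfies
$$M(m,X)\models r_n\iff m=n.\tag{10}$$

**Step 5: combining the levels.** Choose $X_n\subseteq U_n$ for every even $n\ge2$. Put $M^n=M(n,X_n)$ and
$$V=\bigcap_n\operatorname{dom}S(\top,M^n).$$
This is a gauge. Fix an even $n\ge2$ and $Y\subseteq U_n$, and let $p=r_n\wedge q_n(Y)$. This formal ball does not depend on the choice of the $X_m$. We claim that
$$\neg p\in\operatorname{dom}R^V\iff Y\in G_n(M^n).$$

If $\neg p\in\operatorname{dom}R^V\subseteq V$, then $M^n\not\models p$. Since $M^n\models r_n$, we get $Y\in G_n(M^n)$.

Conversely, let $Y\in G_n(M^n)$. Then $p$ fails in $M^n$, and by (10) it fails in every other $M^m$. So $p\notin V$ and $\neg p\in V$, and (5) applies.

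Thus $\operatorname{dom}R^V$ determines the sequence $(G_n(M^n))_n$. By (9), the number of such sequences is
$$\prod_{n=2,4,\dots}2^{\beth_{n+1}}=2^{\beth_\omega}=\beth_{\omega+1}.\qquad∎$$

**Proof of Theorem A(1) and A(3).** There are countably many types, and each $D_A$ and $Q_A$ has cardinality below $\beth_\omega$. So there are at most $\beth_{\omega+1}$ DPRs. Propositions 3 and 4 give all the remaining assertions. ∎

**Proof of Theorem A(4).** For a DPR $R$, put
$$R^-=\{(x,a,y)\in R:(x,a)\in\operatorname{dom}\theta\}.$$
This is a DPR because $\operatorname{dom}\theta$ is a gauge; (R3) uses its upward closure. Since $\theta\subseteq R$, we have $\operatorname{dom}R^-=\operatorname{dom}\theta$.

By Proposition 4, it suffices to show that $R_1^-$ and $R_2^-$ are incompatible whenever $R_1=R^{V_1}$ and $R_2=R^{V_2}$ have different domains. Say $p=(x,a)\in\operatorname{dom}R_1\setminus\operatorname{dom}R_2$, and let $q=[\mathbf 0;\{p\}]$.

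By (3), $\lambda z.1\in\operatorname{Ball}_{R_2}(q)$. On the other hand, every $g\in\operatorname{Ball}_{R_1}(q)$ satisfies $gx=0$. So, by (3) again, $\lambda g.gx\in\operatorname{Ball}_{R_1}[\mathbf 0;\{q\}]$.

Both formal balls have centre $\mathbf 0$, so these two triples belong to $R_2^-$ and $R_1^-$ respectively. A DPR containing both would contain their application $(0,0,1)$, contradicting (R4). ∎

## 6. Proof of Theorem B

The following lemma is a graded form of the maximality argument in [3, §5.5].

**Lemma 5.** *Let $R$ be a DPR. If $\delta\subseteq R$ at all orders $\le n$, then $R\subseteq\delta$ at all orders $\le n+1$.*

*Proof.* Use induction on the type. The ground and product cases are immediate. Let $(f,d,g)\in R_{A\to B}$, at order $\le n+1$. Then $(f,d,f)\in R$ and $\delta_A\subseteq R_A$. Applying these two triples to a member of $\delta_A$ gives members of $R_B\subseteq\delta_B$, as (2) requires. ∎

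The restriction of $\delta$ to orders $\le n$ is therefore maximal among such restrictions. It follows that $n(\mathbb F)$ is the least order at which some DPR is not contained in $\delta$. All DPRs agree at order 0, so Lemma 5 gives $n(\mathbb F)\ge2$.

### The bound $n(\mathbb F)\le3$

A random function may be almost surely small at each fixed input, and yet be large at an input computed from its own output. We use this to refute a bound that $\delta$ accepts.

Take $\Omega=(0,1)$, $M_A=|A|^\Omega$ and $S=S(\top,M)$. Let $R$ be the restriction of $S$ to definable elements. Define $d_0\in Q_{o\to o}$ by $d_0(x,0)=1$ and $d_0(x,c)=\infty$ for $c>0$. Put
$$T=[\![\lambda f.f(f\,\underline0)]\!],\qquad a=1+e_{\{(\mathbf 0,d_0)\}}\in Q_{(o\to o)\to o}.$$

First, $(T,a,\mathbf 0)\in\delta$. Only arguments $(\mathbf 0,d,g)\in\delta$ with $d\le d_0$ need checking. For these, $|g|\le1$ everywhere, so $|T\mathbf 0-Tg|\le1$. The other clause holds because $T\mathbf 0=0$.

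Second, $(T,a)\notin\operatorname{dom}S$. Define
$$g_\omega(0)=\omega,\qquad g_\omega(\omega)=2,\qquad g_\omega(x)=0\text{ otherwise}.$$
If $(x,0,y)\in S_o$, then $y_\omega=x\ne\omega$ for almost all $\omega$, and for those $\omega$ we have $|g_\omega(y_\omega)|\le1$. Hence $(\mathbf 0,d_0,g)\in S$. But $Tg_\omega=2$ for all $\omega$, whereas $T\mathbf 0=0$ and $a(\mathbf 0,d_0)=1$.

Let $J=[\![\lambda h.h(\lambda x.\underline1)]\!]$, the order-3 functional also used in [3]. Since $\operatorname{Ball}_S(T,a)$ is empty, (3) gives $(J,e_{\{(T,a)\}},J)\in R$. This triple is not in $\delta$, because applying it to $(T,a,\mathbf 0)$ would give $(1,0,0)\in\delta_o$. So $n(\mathbb F)\le3$.

The argument also gives $(T,a,T)\in\delta\setminus\theta$. Thus the equational theory is incomplete for $\delta$ at order 2, for every $\mathbb F$.

### Affine primitives

If $\alpha$ is affine, then $\alpha^\bullet(\vec x,\vec a)$ does not depend on $\vec x$. Define $O$ on definable elements by (R4) at $o$ and componentwise at products. Let $(f,d,g)\in O_{A\to B}$ if and only if
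$$(fu,d(w,b),gv),\ (fu,d(w,b),fv)\in O_B\quad\text{for all }(u,b,v)\in O_A\text{ and all }w\in D_A.$$

Properties (R1)–(R3) follow as in Lemma 1, with $w$ held fixed. For (R5), prove by induction on $t$ the stronger statement
$$([\![t]\!]\gamma,\partial t(\gamma',\xi),[\![t]\!]\varepsilon)\in O\quad\text{for all }(\gamma,\xi,\varepsilon)\in O_\Gamma,\ \gamma'\in D_\Gamma.$$
For an application $ts$, take $w=[\![s]\!]\gamma'$. For an abstraction, extend $\gamma'$ by $w$ and argue as in Lemma 1. For a primitive, use that $\alpha^\bullet$ ignores its first argument. The other cases are immediate. So $O$ is a DPR.

Let $E=[\![\lambda f.f\,\underline1]\!]$ and $e(w,d)=d(0,0)$. If $(f,d,g)\in O_{o\to o}$, then taking $w=0$ and the triple $(1,0,1)$ gives $|f1-g1|\le d(0,0)$. Hence $(E,e,E)\in O$.

However, $(\mathbf 0,d,\mathrm{id})\in\delta$ for $d(x,c)=|x|+c$, while $|E\mathbf 0-E\,\mathrm{id}|=1>d(0,0)$. So $(E,e,E)\notin\delta$, and $n(\mathbb F)=2$.

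### Primitives closed under composition

Assume the hypotheses of B(2), and let $R$ be any DPR. By Lemma 5, it suffices to prove $\delta\subseteq R$ at orders $\le1$.

By currying and distributing arrows over products, each type of order $\le1$ is $\beta\eta$-isomorphic to a product of types $o$ and $o^k\to o$. By (R5) and $\beta\eta$-invariance, such an isomorphism induces a bijection of triples that preserves and reflects membership in every DPR. So it suffices to treat $(f,d,g)\in\delta_{o^k\to o}$.

Normalisation expresses $f\vec x$ and $g\vec x$ using only primitives, numerals and the variables $x_i$. Hence there are $h\in\mathbb F$ and reals $\vec c$ with
$$h(z,\vec c,\vec x)=\iota(z,f\vec x,g\vec x).$$
(Pistone [8] uses a two-valued switch in a similar way.) Apply (R5) to the term $z:o\vdash\lambda\vec x.h(z,\vec c,\vec x)$ and the triple $(0,1,1)$. This gives $(f,d',g)\in R$, where
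$$d'(\vec x,\vec a)=\sup\{|f\vec x-\iota(z,f\vec y,g\vec y)|:|z|\le1,\ |x_i-y_i|\le a_i\}.$$
For $|z|\le1$, the value $\iota(z,f\vec y,g\vec y)$ lies between $f\vec y$ and $g\vec y$. Both are within $d(\vec x,\vec a)$ of $f\vec x$. So $d'\le d$ and $(f,d,g)\in R$. Hence $n(\mathbb F)=3$. ∎

## 7. Proof of Theorem C

The relation $\rho_A\subseteq|A|\times Q_A\times|A|$ is Euclidean at $o$ and componentwise at products. At arrows it is given by (2), with no gauge condition and no definability requirement. We use three facts from [3, §4]:

* $\rho$ satisfies (R1)–(R3);
* $(u,\sigma^\rho_u,v)\in\rho$ implies $u=v$;
* $\hat\rho(f,g)(u,b)=\sup_{(u,b,v)\in\rho}\big(\hat\rho(fu,gv)\vee\hat\rho(fu,fv)\big)$.

A *path* is a sequence of projections and pairs $(u,b)\in|B|\times Q_B$ leading from $A$ to $o$. The elements of $Q_A$ are exactly the $[0,\infty]$-valued functions on paths that are monotone in each $b$.

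Fix a path and $x\in|A|$. Let $m(x)$ be the real obtained from $x$ using the arguments $u$. Let $I(x)$ be the set of reals obtained using all choices of arguments $v$ with $(u,b,v)\in\rho$. By (R2), either every $I(x)$ is empty, or $m(x)\in I(x)$ for every $x$. The third fact, (R2) and induction on the path show that, on this path,
$$\hat\rho(x,y)=\sup\{|m(x)-r|:r\in I(x)\cup I(y)\},\qquad\sup\varnothing=0.$$

Following the use of diameters in [7, 5], define on each path
$$P(x,y)=\operatorname{diam}(I(x)\cup I(y)),\qquad\operatorname{diam}\varnothing=0.$$
This is monotone in the radii, so it belongs to $Q_A$. Symmetry and the inequalities $P(x,x)\le P(x,y)$ and $\hat\rho\le P\le2\hat\rho$ are immediate.

For a nonempty $I\subseteq\mathbb R$ we have $\operatorname{diam}I=\sup I+\sup(-I)$. The strong triangle inequality follows by applying
$$\max(i,k)+j\le\max(i,j)+\max(j,k)\qquad(i,j,k\in(-\infty,\infty])$$
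to each of the two summands.

On paths whose radii are the self-distances $\sigma^\rho_u$, the second fact gives $I(x)=\{m(x)\}$. If $P(x,y)=P(x,x)$, then $m(x)=m(y)$ on all these paths, so $x=y$.

Finally, $\hat\rho(\mathrm{id},\lambda x.1)(0,1)=1$ and $\hat\rho(\lambda x.1,\mathrm{id})(0,1)=2$. Hence no symmetric $P$ satisfies $\hat\rho\le P\le c\hat\rho$ with $c<2$. ∎

## 8. Remaining questions

We have not determined whether every maximal DPR is contextual. Nor have we characterised the sets $\mathbb F$ with $n(\mathbb F)=2$; Theorem B gives a sufficient condition for each of the two possible values.

## References

1. U. Dal Lago, F. Gavazzo, A. Yoshimizu. Differential logical relations, Part I: The simply-typed case. ICALP 2019. arXiv:1904.12137.
2. U. Dal Lago, N. Hoshino, P. Pistone. On the metric nature of (differential) logical relations. FSCD 2025. arXiv:2505.00939.
3. U. Dal Lago, N. Hoshino, P. Pistone. On the metric nature of (differential) logical relations. arXiv:2603.01317, 2026.
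4. H. Friedman. Equality between functionals. *Logic Colloquium*, Lecture Notes in Mathematics 453, 1975.
5. G. Geoffroy, P. Pistone. A partial metric semantics of higher-order types and approximate program transformations. CSL 2021.
6. F. Honsell, D. Sannella. Prelogical relations. *Information and Computation* 178, 2002.
7. S. G. Matthews. Partial metric topology. *Annals of the New York Academy of Sciences* 728, 1994.
8. P. Pistone. On generalized metric spaces for the simply typed lambda-calculus. LICS 2021. arXiv:2104.13324.
9. A. M. Pitts. Parametric polymorphism and operational equivalence. *Mathematical Structures in Computer Science* 10, 2000.
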